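\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\hor{\mathbf i}
\def\proofof#1{\begin{proof}[Proof (of~#1)]}
\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}

\title[Approximation of bi-Lipschitz curves with no loss]{On the piecewise approximation of bi-Lipschitz curves with no loss in the constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pratelli and Radici proved that a planar $L$-biLipschitz curve is a uniform limit of piecewise linear $(L+\eps)$-biLipschitz curves with the same endpoints. We prove that $\eps$ can be taken equal to zero. The constant can even be made strictly smaller than $L$, unless the endpoints prevent it. We then show that the result with $L+\eps$ holds in every normed space, and that in this generality the loss cannot be avoided.
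\end{abstract}

\maketitle

\section{Introduction}

To approximate a planar homeomorphism by piecewise affine ones, one usually cuts the domain along a grid and replaces the image of each edge by a polygonal curve. If the map is $L$-biLipschitz, one would like to control the bi-Lipschitz constant of these polygonal curves. Inscribed polygons are not suitable, since they need not even be injective. Daneri and Pratelli obtained the constant $4L$ in~\cite[Lemma~5.5]{DP}, and Pratelli and Radici~\cite{PR} lowered it to $L+\eps$ for every $\eps>0$. As far as we know, this is the best result available.

Two questions remain: whether any loss is necessary, and what happens outside the Euclidean plane. To discuss them, it is convenient to keep the two Lipschitz constants separate.

\begin{definition}
Let $X$ be a normed space and $0<a\leq b$. A map $\varphi:[0,1]\to X$ is an \emph{$(a,b)$-curve} if
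\[
a|t-s|\leq |\varphi(t)-\varphi(s)|\leq b|t-s|\qquad\forall\, s,\,t\in[0,1]\,,
\]
and it is \emph{$L$-biLipschitz} if it is a $(1/L,L)$-curve. We say that $\varphi$ \emph{can be approximated} by curves of some class if it is a uniform limit of curves of that class which coincide with $\varphi$ at $0$ and at $1$.
\end{definition}

Throughout, $\R^2$ is the Euclidean plane, and a piecewise linear curve has finitely many pieces. Our main result is the following.

\begin{theorem}\label{main}
Every $(a,b)$-curve $\varphi:[0,1]\to\R^2$ can be approximated by piecewise linear $(a,b)$-curves. In particular, every $L$-biLipschitz planar curve can be approximated by piecewise linear $L$-biLipschitz curves. Moreover, if
\begin{equation}\label{strict}
a<|\varphi(1)-\varphi(0)|<b\,,
\end{equation}
then each approximating curve can be taken to be an $(a',b')$-curve for some $a<a'\leq b'<b$.
\end{theorem}

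Condition~(\ref{strict}) is clearly necessary for the last conclusion. Our second result concerns general norms.

\begin{theorem}\label{main2}
{\rm (i)} In every normed space, and for every $\eps\in(0,a)$, each $(a,b)$-curve can be approximated by piecewise linear $(a-\eps,b+\eps)$-curves. In particular, each $L$-biLipschitz curve can be approximated by piecewise linear $(L+\eps)$-biLipschitz curves.

{\rm (ii)} There are a norm on $\R^8$, a constant $L>1$ and an $L$-biLipschitz curve which cannot be approximated by piecewise linear $L$-biLipschitz curves.
\end{theorem}

We do not know whether Theorem~\ref{main} holds in the Euclidean space $\R^n$ for $n\geq3$, and we do not consider closed curves.

The heart of the paper is the proof that the Lipschitz constant of a planar curve can be strictly decreased, keeping the endpoints and the lower bound fixed. If this were impossible, convex duality would give an equilibrium stress, with the curve as a cable and some of its chords as struts; we show that such a stress cannot exist in the plane. This scheme comes from the solution of the carpenter's rule problem by Connelly, Demaine and Rote~\cite{CDR}, and from its continuous version by Pardon~\cite{Pa}. Their expansive motions push the endpoints apart, so we cannot use their results, and we replace the Maxwell--Cremona theorem by a direct argument. A related planar phenomenon is Huisken's distance comparison principle for the curve shortening flow~\cite{Hu}. The idea of regularizing a curve through admissible shortcuts is taken from~\cite[Section~3]{PR}.

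The paper is organized as follows. Section~\ref{sect2} regularizes the curve at small scales, Section~\ref{sect3} constructs the stress, and Section~\ref{sect4} rules it out. Theorem~\ref{main} is proved in Section~\ref{sect5}. Section~\ref{sect6}, which is independent of the others, contains the proof of Theorem~\ref{main2}.

\subsection{Notation}

Up to Section~\ref{sect5}, $\psi=(\xi,y)$ denotes a planar $(a,b)$-curve with $b\leq1$. We choose coordinates so that $\psi(0)=0$ and $\psi(1)=(D,0)$ with $D\geq a$, and we set $\hor=(1,0)$. A \emph{pair} is a couple of times $s<t$, which are its \emph{ends}, and its \emph{length} is $t-s$. The symbol $\Delta$ denotes increments from $s$ to $t$. We set
\[
\nu(s,t)=\frac{\Delta\psi}{|\Delta\psi|}\,,\qquad u(s,t)=|\Delta\psi|-a\Delta t\geq0\,,\qquad E(s,t)=\int_s^t\big(|\psi'|-a\big)\,.
\]
The \emph{chord} of the pair is the segment $\psi(s)\psi(t)$, and $\nu$ is its \emph{direction}. The pair and its chord are \emph{tight} if $u(s,t)=0$.

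By McShane's theorem, $\psi^{-1}$ extends to a $1/a$-Lipschitz function on $\R^2$, which grows at the maximal rate along every tight chord. This gives the first three of the following facts. The last one holds because $u$ is minimal at a tight pair.
\begin{itemize}
\item[(F1)] If $(p,s)$ and $(s,t)$ are tight, then so is $(p,t)$, and the directions coincide.
\item[(F2)] If $\psi(p)$ lies on the open chord of a tight pair $(s,t)$, then $s<p<t$, and $(s,p)$ and $(p,t)$ are tight.
\item[(F3)] Two tight chords which meet at an interior point of one of them have the same direction.
\item[(F4)] Let $(s,t)$ be tight. Every limit point $w$ of the right difference quotients of $\psi$ at $t$ satisfies $w\cdot\nu\geq a$, and every one at $s$ satisfies $w\cdot\nu\leq a$. For left quotients the inequalities are reversed. In particular $\psi'\cdot\nu=a$ at an end in $(0,1)$ where $\psi$ is differentiable.
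\end{itemize}

The case $D=a$ needs special care, because then $(0,1)$ is tight for every curve with the same endpoints. Calling $N$ the segment $\psi(0)\psi(1)$, we set
\[
\Sigma=\emptyset\quad\hbox{if $D>a$}\,,\qquad\qquad \Sigma=\psi^{-1}(N)\quad\hbox{if $D=a$}\,.
\]
For $t\in\Sigma$ we have $\psi(t)=(at,0)$. By (F1), a tight pair with an end in $\Sigma\cap(0,1)$ has direction $\hor$ and has both ends in $\Sigma$. Finally, $[x]_w$ is the truncation of $x\in\R$ to $[-w,w]$.

\section{The ``short chords''\label{sect2}}

A bi-Lipschitz curve can have almost tight pairs at all scales, as the logarithmic spiral shows. In this section we arrange, with no loss in the constants, that the short ones come only from almost straight arcs.

\begin{prop}\label{short}
Let $0<a<1$. Every planar $(a,1)$-curve $\varphi$ can be approximated by $(a,1)$-curves $\psi$ with the following property. There is $r>0$ such that, for every $\eta>0$ and a suitable constant $C_\eta$,
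\begin{equation}\label{star}
E(s,t)\leq\eta\,(t-s)+C_\eta\, u(s,t)\qquad\hbox{whenever } 0<t-s\leq r\,.
\end{equation}
\end{prop}

By~(\ref{star}), a tight pair of length at most $r$ has $E=0$, so its arc is a segment run at speed $a$. Consequently, $\Sigma$ is a finite union of points and closed intervals, separated by gaps longer than $r$.

We first show when an arc can be replaced by its chord. Fix $\kappa\in(0,a)$ such that $\kappa':=\kappa/(a-\kappa)\leq(1-a)/2$.

\begin{lemma}\label{shortcut}
Let $\psi$ be an $(a,1)$-curve and $(s,t)$ a pair. Write $d=|\Delta\psi|$ and $u=u(s,t)$. Assume that $u\leq(1-a)d/6$, and that
\begin{equation}\label{ekeland}
u(p,t)\geq u-\kappa(s-p)\,,\qquad u(s,q)\geq u-\kappa(q-t)\qquad\forall\, p\leq s,\ q\geq t\,.
\end{equation}
Then there is an $(a,1)$-curve which equals $\psi$ outside $(s,t)$ and runs monotonically along the chord on $[s,t]$.
\end{lemma}
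\begin{proof}
For $0\leq z\leq d$, let $Z=\psi(s)+z\nu(s,t)$ and
\[
U(z)=\min_{p\leq s}\big(ap+|Z-\psi(p)|\big)\,,\qquad V(z)=\max_{q\geq t}\big(aq-|Z-\psi(q)|\big)\,.
\]
These functions are $1$-Lipschitz, with $U(0)=as$ and $V(d)=at$, and $0\leq U-V\leq u$.

Let $U$ be differentiable at $z\in(0,d)$, let $p$ attain the minimum, and write $Z-\psi(p)=R\omega$ with $|\omega|=1$. Then $R\leq z+a(s-p)$, while $|\psi(t)-\psi(p)|=d+a(s-p)-u+u(p,t)$. Hence~(\ref{ekeland}) gives $R\geq z+(a-\kappa)(s-p)$ and
\[
\delta:=R+(d-z)-|\psi(t)-\psi(p)|\leq u-u(p,t)\leq\min\{u,\,\kappa(s-p)\}\,.
\]
By the law of cosines,
\[
1-U'(z)=1-\omega\cdot\nu\leq\delta\Big(\frac1R+\frac1{d-z}\Big)\leq\kappa'+\frac u{d-z}\,.
\]
Symmetrically, $1-V'(z)\leq\kappa'+u/z$. Therefore $g=(1-z/d)U+(z/d)V$ satisfies
\[
1\geq g'\geq1-\kappa'-3u/d\geq a\,,\qquad V\leq g\leq U\,,\qquad g(0)=as\,,\qquad g(d)=at\,.
\]
Let the new curve pass through $Z$ at time $g(z)/a$. Its speed on the chord lies between $a$ and $1$, and $V\leq g\leq U$ gives the lower bound for the pairs with exactly one end in $(s,t)$.
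\end{proof}

\proofof{Proposition~\ref{short}}
We first deal with infinitesimal pairs, and then with tight ones.

\step{I}{A penalized minimizer.}
Let $\psi_0$ minimize $\int|\psi'|+\lambda\int|\psi-\varphi|$ in the compact class of the $(a,1)$-curves with the same endpoints as $\varphi$. Since $\int|\psi_0-\varphi|\leq1/\lambda$, the curve $\psi_0$ is uniformly close to $\varphi$ for large $\lambda$. Denote by $u_0$ and $E_0$ the quantities relative to $\psi_0$. We claim that, if $\rho_n\to0$ and $t_n-s_n=O(\rho_n)$, then
\begin{equation}\label{micro}
u_0(s_n,t_n)=o(\rho_n)\qquad\Longrightarrow\qquad E_0(s_n,t_n)=o(\rho_n)\,.
\end{equation}
Otherwise, $E_0(s_n,t_n)\geq\eta\rho_n$ along a subsequence, and so $t_n-s_n\geq\eta\rho_n$. As in Ekeland's principle~\cite{Ek}, let $(s,t)$ minimize $u_0(p,q)+\kappa|p-s_n|+\kappa|q-t_n|$ among all $p\leq q$. Then $|s-s_n|$, $|t-t_n|$ and $u_0(s,t)$ are $o(\rho_n)$, and~(\ref{ekeland}) holds. So Lemma~\ref{shortcut} applies for large $n$. It reduces the length of the curve by $E_0(s,t)-u_0(s,t)\geq\eta\rho_n-o(\rho_n)$, while it changes the penalization by $O(\rho_n^2)$. This contradicts minimality.

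\step{II}{Straightening the short tight pairs.}
Fix a small $r>0$. Choose recursively open intervals $J_k$, each one as long as possible among those which are disjoint from the previous ones, have length at most $r$, and whose ends form a tight pair for $\psi_0$. If the process is infinite, then $|J_k|\to0$. Hence every tight pair of length at most $r$ overlaps some $J_k$ which is at least as long.

Let $\psi$ be the linear interpolation of $\psi_0$ on each $J_k$, and $\psi=\psi_0$ elsewhere. It is $1$-Lipschitz and within $2r$ of $\psi_0$. The $1/a$-Lipschitz extension $f$ of $\psi_0^{-1}$ still satisfies $f(\psi(t))=t$, so $\psi$ is an $(a,1)$-curve. Since $|\psi'|=a$ on each $J_k$, the function
\[
Q(s,t)=|\psi(t)-\psi(s)|^2-a^2(t-s)^2\geq0
\]
is affine in each variable on each $\overline{J_k}$.

We claim that $E(s,t)=0$ if $(s,t)$ is tight for $\psi$ and $t-s\leq r$. If $s\in J_k$ and $t\notin\overline{J_k}$, then $Q(\cdot,t)$ vanishes on all of $\overline{J_k}$. So we can move $s$ to the right end of $J_k$, keeping the pair tight and $E$ unchanged. Arguing likewise for $t$, we may assume that $s,\,t\notin\bigcup_kJ_k$. Then $(s,t)$ is tight for $\psi_0$ and contains some $J_k$ which is at least as long. Thus $(s,t)=J_k$, and the claim follows.

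\step{III}{Conclusion.}
Let us check that $\psi$ still satisfies~(\ref{micro}). Take a pair $(s,t)$ not contained in a single $\overline{J_k}$. If $s\in J_k$, let $s'$ be the end of $J_k$ closest to $s$, and otherwise let $s'=s$. Define $t'$ in the same way. Then $0\leq t'-s'\leq3(t-s)$ and $E(s,t)=E(s',t')\leq E_0(s',t')$. Since $Q$ is nonnegative and separately affine,
\[
u_0(s',t')^2\leq Q(s',t')\leq4Q(s,t)\leq8(t-s)\,u(s,t)\,.
\]
So~(\ref{micro}) passes from $\psi_0$ to $\psi$.

If~(\ref{star}) failed for some $\eta$, there would be pairs of length at most $r$ with $E\geq\eta(t_n-s_n)$ and $u\leq(t_n-s_n)/n$. Their lengths cannot tend to $0$, by~(\ref{micro}). Hence they accumulate at a tight pair with $E>0$, against Step~II.
\end{proof}

\section{The ``stress''\label{sect3}}

We now describe the obstruction to decreasing the Lipschitz constant. Given a measure $\mu$ on pairs $(s,t)$, we call $\mu_{\rm out}$ and $\mu_{\rm in}$ its images under $s$ and $t$, and $(\nu\mu)_{\rm out}$ and $(\nu\mu)_{\rm in}$ the images of the vector measure $\nu\mu$.

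\begin{prop}\label{stress}
Let $\psi$ be an $(a,1)$-curve with $D<1$ which satisfies~(\ref{star}). Assume that $\psi$ cannot be approximated by curves which are $(a,b)$-curves for some $b<1$. Then there are a function $K\in BV(0,1)$, functions $W$ and $M$ of locally bounded variation on $[0,1]\setminus\Sigma$, with values in $\R^2$ and $\R$, and a positive Radon measure $\mu$ on $\{t-s\geq r\}\setminus(\Sigma\times\Sigma)$, supported on tight pairs, with the following properties.
\begin{itemize}
\item[(S1)] In $(0,1)\setminus\Sigma$ we have $K=M/a-W\cdot\hor$, and
\[
dW=(\nu\mu)_{\rm out}-(\nu\mu)_{\rm in}\,,\qquad dM=a\,(\mu_{\rm out}-\mu_{\rm in})\,.
\]
\item[(S2)] Almost every $t\notin\Sigma$ is either \emph{taut}, meaning that $M>0$, $|\psi'|=1$ and $W=M\psi'$, or satisfies $|W|\leq-M/a$. Moreover, $|\psi'|=a$ a.e.\ on $\{M<0\}$.
\item[(S3)] $K>0$ on a set of positive measure, $K\leq0$ a.e.\ in $\Sigma$, and $K$ has no jump at the points of $\Sigma\cap(0,1)$.
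\item[(S4)] If no tight pair has an end at $1$, then $M\leq0$ near $1$. The same holds at $0$.
\end{itemize}
\end{prop}

One may think of $W$ as the total force across the time $t$, and of $M$ as the tension. We need a simple family of test functions.

\begin{lemma}\label{gap}
For every compact set $I\subseteq[0,1]\setminus\Sigma$ there are $c>0$ and a finitely piecewise affine, $1$-Lipschitz function $G:\R^2\to\R$ such that $G(\psi(0))=0$, $G(\psi(1))=a$, and
\[
|\Delta G(\psi)|\leq(1-c)|\Delta\psi|\qquad\hbox{for all pairs with an end in $I$}\,.
\]
\end{lemma}
\begin{proof}
If $D>a$, take $G=a\xi/D$. If $D=a$, take
\[
G=\min\Big\{\max\big\{\xi,\,(1-k)\xi+\sqrt k\,|y|\big\},\ (1-k)\xi+ka-\sqrt k\,|y|\Big\}\,,\qquad 0<k<1\,.
\]
Then $G=\xi$ on $N$, and $|\nabla G|^2=1-k+k^2<1$ outside the rhombus $\{|y|\leq\sqrt k\min(\xi,a-\xi)\}$. For small $k$, this rhombus has positive distance from $\psi(I)$.
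\end{proof}

\proofof{Proposition~\ref{stress}}
We write $e=\psi'/|\psi'|$, and we pass to subsequences without mention.

\step{I}{Approximate stresses.}
Fix $n\in\mathbb N$. Suppose that there are Lipschitz functions $v:[0,1]\to\R^2$ and $\tau:[0,1]\to\R$, vanishing at $0$ and $1$, with $|v'|,\,|\tau'|\leq n$ and
\begin{equation}\label{var}
\nu\cdot\Delta v-a\Delta\tau+nu\geq0\ \hbox{ for all pairs}\,,\qquad \tau'-e\cdot v'+n(1-|\psi'|)\geq1\ \hbox{ a.e.}
\end{equation}
Consider the curve which passes through $\psi(t)+\eps v(t)$ at time $t+\eps\tau(t)$. For small $\eps$,
\begin{gather*}
|\Delta\psi+\eps\Delta v|\geq|\Delta\psi|+\eps\nu\cdot\Delta v\geq a(\Delta t+\eps\Delta\tau)\,,\\
|\psi'+\eps v'|\leq|\psi'|+\eps e\cdot v'+O(\eps^2)\leq1+\eps\tau'-\eps/2\,.
\end{gather*}
So this is an $(a,b)$-curve with $b<1$, against the assumption. Hence no such $v$ and $\tau$ exist.

Take now a positive measure $\mu_n$ on finitely many pairs, a function $0\leq T_n\in L^1(0,1)$, and constants $F_n\in\R^2$ and $F_n^0\in\R$. Set
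\[
W_n(x)=F_n+\int_{\{s<x<t\}}\nu\,d\mu_n\,,\qquad M_n(x)=F_n^0+a\,\mu_n\{s<x<t\}\,.
\]
The conditions~(\ref{var}), together with $\int v'=0$ and $\int\tau'=0$, say exactly that
\[
\Phi:=\int(W_n-T_ne)\cdot v'-\int(M_n-T_n)\tau'+n\int u\,d\mu_n+n\int T_n(1-|\psi'|)-\int T_n\geq0
\]
for every choice of these multipliers. Each $\Phi$ is affine and weakly* continuous on the weakly* compact convex set $\{|v'|,\,|\tau'|\leq n\}$. So finitely many of these inequalities are already incompatible on this set. By separation in finite dimension, some convex combination of the corresponding multipliers gives $\Phi<0$ on the whole set. In particular $T_n\neq0$. We normalize $\int T_n=1$ and maximize in $v'$ and $\tau'$, obtaining
\begin{equation}\label{approx}
\|W_n-T_ne\|_{L^1}+\|M_n-T_n\|_{L^1}+\int u\,d\mu_n+\int T_n(1-|\psi'|)<\frac1n\,.
\end{equation}

\step{II}{Bounds on $\mu_n$.}
If $H$ is Lipschitz and $H(0)=H(1)$, then
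\begin{equation}\label{test}
a\int\Delta H\,d\mu_n=\int M_nH'=\int T_nH'+o(1)\,.
\end{equation}
For $H=G(\psi)-at$, with $G$ a $1$-Lipschitz function taking the values $0$ and $a$ at the endpoints, this shows that $\int\big(|\Delta\psi|-\Delta G(\psi)\big)d\mu_n$ is bounded. Choosing first $G=a\xi/D$, and then $G$ as in Lemma~\ref{gap}, we get
\begin{equation}\label{bounds}
\int(1-\nu\cdot\hor)\,\Delta t\,d\mu_n\leq C\,,\qquad\int_{\{s\in I\text{ or }t\in I\}}\Delta t\,d\mu_n\leq C_I
\end{equation}
for every compact set $I$ disjoint from $\Sigma$.

Call a pair \emph{short} if its length is at most $r$, and \emph{long} otherwise. Define $\widetilde W_n$ and $\widetilde M_n$ as $W_n$ and $M_n$, but using only the long pairs, and let
\[
m_n(x)=\int_{\{\text{short},\ s<x<t\}}d\mu_n\,,\qquad k_n(x)=\int_{\{\text{short},\ s<x<t\}}(1-\nu\cdot\hor)\,d\mu_n\,.
\]
By~(\ref{bounds}), $k_n$ is bounded in $L^1(0,1)$. Let $I$ be a compact interval disjoint from $\Sigma$. Since the gaps of $\Sigma$ are longer than $r$, the short pairs overlapping $I$ have an end in a fixed compact set disjoint from $\Sigma$. So $m_n$ is bounded in $L^1(I)$. We now integrate~(\ref{star}) over the short pairs, use $\int u\,d\mu_n\to0$, and let $\eta\to0$. By Fubini's theorem, this gives
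\begin{equation}\label{slow}
\int_0^1k_n\,(|\psi'|-a)\to0\,,\qquad\int_Im_n\,(|\psi'|-a)\to0\,.
\end{equation}

\step{III}{Passage to the limit.}
Let $K_n=\widetilde M_n/a-\widetilde W_n\cdot\hor$. By~(\ref{approx}),
\begin{equation}\label{Kn}
K_n+k_n-T_n\big(1/a-e\cdot\hor\big)\to0\qquad\hbox{in $L^1(0,1)$}\,.
\end{equation}
Together with the first bound in~(\ref{bounds}), this shows that $K_n$ is bounded in $BV(0,1)$. So $K_n\to K$ in $L^1$. On the set $\{|\psi'|>(1+a)/2\}$ we have $k_n\to0$ in $L^1$ by~(\ref{slow}), so $T_n$ converges in $L^1$ there. On the complement, $T_n\to0$ in $L^1$ by~(\ref{approx}), and so $K\leq0$. Hence $T_n\to T$ in $L^1(0,1)$, where
\[
\int T=1\,,\qquad T\,(1-|\psi'|)=0\,,\qquad\max\{K,0\}=T\big(1/a-e\cdot\hor\big)\,.
\]
Since $|\psi'|=a$ a.e.\ in $\Sigma$, the first two assertions of (S3) follow.

By~(\ref{bounds}), the restrictions of $\mu_n$ to the long pairs converge locally weakly* to a measure $\mu$ on $\{t-s\geq r\}\setminus(\Sigma\times\Sigma)$, which is supported on tight pairs by~(\ref{approx}). Likewise, $(\widetilde W_n,\widetilde M_n)$ is bounded in $BV(I)$ for every $I$ as above, so it converges in $L^1(I)$ to some $(W,M)$ satisfying (S1). Then $am_n=M_n-\widetilde M_n\to T-M$ in $L^1(I)$. From~(\ref{slow}) and from $|W_n-\widetilde W_n|\leq m_n$ we get
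\[
(T-M)(|\psi'|-a)=0\,,\qquad|Te-W|\leq(T-M)/a\,.
\]
Distinguishing the cases $T>0$ and $T=0$, we obtain (S2).

\step{IV}{The points of $\Sigma$ and the endpoints.}
Let $c\in\Sigma\cap(0,1)$, and set $h=\xi-at$, so that $\Delta h=u-(1-\nu\cdot\hor)|\Delta\psi|$. The truncation $H=[h]_w$ satisfies $\Delta H\leq u$ for every pair. Moreover, $\Delta H=\Delta h$ on the set $P_w$ of the pairs with $|h|<w$ at both ends. By~(\ref{test}),
\[
\limsup_{n\to\infty}\int_{P_w}(1-\nu\cdot\hor)|\Delta\psi|\,d\mu_n\leq\lim_{n\to\infty}\int(u-\Delta H)\,d\mu_n\leq\frac1a\int_{\{|h|<w\}}T|h'|\,.
\]
The right side tends to $0$ with $w$, because $h'=0$ a.e.\ on $\{h=0\}$. All tight pairs with an end at $c$ belong to $P_w$. So, for small $\delta$, the function $u$ is bounded away from $0$ on the long pairs outside $P_w$ with an end in $(c-\delta,c+\delta)$, and their $\mu_n$-measure tends to $0$. Hence the variation of $K$ on $(c-\delta,c+\delta)$ is arbitrarily small, which completes (S3).

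Finally, assume that no tight pair has an end at $1$, so that $D>a$. As above, the measure of the long pairs ending near $1$ tends to $0$. Thus, near $1$, $(W,M)$ is constant and equal to $\lim(F_n,F_n^0)$. By~(\ref{approx}),
\[
F_n\cdot\psi(1)-F_n^0=\int(W_n\cdot\psi'-M_n)-\int u\,d\mu_n\to0\,.
\]
So $M\leq D|W|$ near $1$, which excludes taut points because $D<1$. The same argument works at $0$, and (S4) is proved.
\end{proof}

\section{The ``taut intervals''\label{sect4}}

In this section we use the topology of the plane to show that there is no stress. This gives the key result of the paper.

\begin{prop}\label{improve}
Every planar $(a,1)$-curve whose endpoints have distance $D<1$ can be approximated by curves which are $(a,b)$-curves for some $b<1$.
\end{prop}

By Proposition~\ref{short}, it is enough to consider a curve $\psi$ satisfying~(\ref{star}). We argue by contradiction, and take $K$, $W$, $M$ and $\mu$ from Proposition~\ref{stress}.

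By (S2), up to null sets, $K$ is positive exactly at the taut points, where it is comparable with $M$. By (S3), the open set $\{t\in(0,1):K(t-)>0,\ K(t+)>0\}$ is not empty. \emph{We fix one of its components $(p,q)$.} Almost every point of $(p,q)$ is taut, and $\Sigma\cap(p,q)$ is finite. By~(\ref{star}), every tight pair overlapping $(p,q)$ is longer than $r$. The situation is symmetric under time reversal. We write $e=\psi'$ on $(p,q)$, we denote by $e^\perp$ its counterclockwise rotation by $\pi/2$, and we set $\sigma=\sqrt{1-a^2}$.

\begin{lemma}\label{C1}
The curve $\psi$ is ${\rm C}^1$ on $(p,q)$. In $(p,q)\setminus\Sigma$, the angle $\alpha$ of $e$ has locally bounded variation, and
\begin{equation}\label{turn}
M\,d\alpha=\sigma\,(\mu_{\rm left}-\mu_{\rm right})\,,
\end{equation}
where $\mu_{\rm out}+\mu_{\rm in}=\mu_{\rm left}+\mu_{\rm right}$ is split according to the side on which the chord leaves the curve. Moreover, let $t_0\in(p,q]$, and assume that all tight pairs with an end at $t_0$, if any, have the same direction $\nu_0$. Then $e$ and $M$ have left limits at $t_0$, and $M(t_0-)>0$.
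\end{lemma}
\begin{proof}
In $(p,q)\setminus\Sigma$, the function $e=W/M$ has locally bounded variation. Denote one-sided limits at a point by $\pm$. By (S1) and (F4),
\[
M_+-M_-\,e_+\cdot e_-=e_+\cdot(W_+-W_-)\leq M_+-M_-\,,
\]
so that $e_+=e_-$. Hence $e$ is continuous there. By (F4), each tight pair with an end at such a point satisfies $e\cdot\nu=a$, and so $e^\perp\cdot\nu=\pm\sigma$. Since $M\,d\alpha=e^\perp\cdot dW$, we get~(\ref{turn}).

Let $t_0$ be as in the statement, and let $S$ be the set of the ends of the pairs in the support of $\mu$. If $S$ does not accumulate at $t_0$ from the left, then $W$ and $M$ are constant on a left neighbourhood of $t_0$. Otherwise, the directions of the pairs with an end at $t\in S$ tend to $\nu_0$ as $t\nearrow t_0$. So $e(t)$ approaches the set of the two unit vectors whose product with $\nu_0$ is $a$. Since $e$ is continuous, and locally constant outside $S$, it converges to one of them. Then $e^\perp\cdot\nu$ has a fixed sign near $t_0$, and (S1) gives $M\,d\alpha=\pm(\sigma/a)\,dM$. Therefore $M$ is continuous and $\log M\mp(a/\sigma)\alpha$ is constant, so $M$ has a positive limit.

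This applies to each $c\in\Sigma\cap(p,q)$, with $\nu_0=\hor$, and by symmetry it applies from the right too. Thus $e(c\pm)$ exist, and $e(c\pm)\cdot\hor=a$ by (F4). If these two vectors were different, their sum would be $2a\hor$. The pair $(c-\delta,c+\delta)$ would then have $u=o(\delta)$ and $E=2(1-a)\delta$, against~(\ref{star}).
\end{proof}

A tight pair $(s,t)$ is called \emph{free} if its open chord does not meet the curve. In this case the chord and the arc $\psi([s,t])$ bound a Jordan domain $\Omega(s,t)$. Each of the arcs $\psi([0,s))$ and $\psi((t,1])$ lies either inside $\Omega(s,t)$ or outside its closure. We say that $\Omega(s,t)$ is \emph{empty} if it contains no point of the curve, that is, if it contains neither $\psi(0)$ nor $\psi(1)$. Recall also that a Jordan domain whose boundary lies in the closure of another one is contained in it.

\begin{lemma}\label{pocket}
No free pair $(s,t)$ with $p\leq s<t\leq q$ has an empty domain.
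\end{lemma}
\begin{proof}
Let $\Omega(s_0,t_0)$ be a counterexample. Consider the tight pairs contained in $[s_0,t_0]$ whose chord lies in $\overline{\Omega(s_0,t_0)}$. They are all longer than $r$, so there is a shortest one, say $(s,t)$. It is free by (F2), and its domain $\Omega\subseteq\Omega(s_0,t_0)$ is empty.

Maximizing on $\overline\Omega$ the distance from a suitable far point, we find a closed disc containing $\Omega$ whose boundary passes through a point $\psi(t_*)$ with $s<t_*<t$. Near this point, $\Omega$ lies on the side of the curve facing the centre of the disc, say on the left.

We claim that some tight chord leaves the curve to the left at a time $t'$ near $t_*$. If $t_*\in\Sigma$, this is true for one of the pairs $(0,t_*)$ and $(t_*,1)$. If $t_*\notin\Sigma$ and the claim is false, then $\alpha$ is nonincreasing near $t_*$ by~(\ref{turn}). The curve then lies locally in the closed half-plane to the right of its tangent at $t_*$, which meets the disc only at $\psi(t_*)$. This is absurd, so the claim holds.

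This chord enters $\Omega$, and its other end is not in $\Omega$. By (F3), it first returns to $\partial\Omega$ at a point $\psi(t'')$ with $t''\in[s,t]$. By (F2), $t'$ and $t''$ form a tight pair. Its chord lies in $\overline\Omega$ and it is shorter than $(s,t)$, a contradiction.
\end{proof}

Next we show that the tension can only stop where two chords meet the curve from opposite sides.

\begin{lemma}\label{gate}
If $q<1$, then $\psi$ is differentiable at $q$, with $|\psi'(q)|=1$, and each of the two unit vectors $\nu$ with $\nu\cdot\psi'(q)=a$ is the direction of a free pair ending at $q$. In any case, there is a free pair $(s,q)$ such that $\psi(1)\notin\Omega(s,q)$.
\end{lemma}
\begin{proof}
Among the tight pairs ending at $q$ with a given direction, if any, there is a shortest one, since they are all longer than $r$. It is free by (F2). If $q=1$, some tight pair ends at $1$ by (S4), and $\psi(1)$ is on the boundary of the corresponding domain. So we may assume that $q<1$.

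\step{I}{The tight pairs at $q$ have different directions.}
Suppose that all tight pairs with an end at $q$, if any, have the same direction $\nu_0$. Then $M(q-)>0$ by Lemma~\ref{C1}, so $K(q-)>0$. If $q\in\Sigma$, then $K(q+)>0$ by (S3). If $q\notin\Sigma$, then $M/a-W\cdot\nu_0$ has no jump at $q$ by (S1), and its left limit is positive. By (S2), almost all points just after $q$ are taut and $M(q+)>0$, so again $K(q+)>0$. In both cases we contradict the maximality of $(p,q)$.

Hence there are at least two directions. In particular $q\notin\Sigma$, and by (F1) the tight pairs with an end at $q$ either all start at $q$ or all end at $q$. In the first case $M$ is nondecreasing near $q$, so $M(q\pm)>0$, which again contradicts maximality. So they all end at $q$, and no pair in the support of $\mu$ starts near $q$. Thus $M$ is nonincreasing near $q$, and maximality gives $M(q+)\leq0$. If $M(q+)<0$, then $|\psi'|=a$ on some interval $(q,q+\delta)$, and this would be a tight pair starting at $q$. Therefore $M(q+)=0$, and $W(q+)=0$ by (S2).

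\step{II}{The two chords.}
For a.e.\ $t<q$ near $q$, we deduce that $(W,M)(t)$ is the integral of $(\nu,a)$ over the pairs ending in $(t,q]$. So the distribution of $\nu$ over these pairs is a probability measure $\pi_t$ on the unit circle with barycentre $aW/M=a\,e(t)$. Let $(\pi,\bar e)$ be any limit point of $(\pi_t,e(t))$ as $t\nearrow q$. Then $\pi$ has barycentre $a\bar e$, and it is supported on directions of tight pairs ending at $q$.

Let $w$ be any limit point of the right difference quotients of $\psi$ at $q$. We have $|w|\leq1$, and $w\cdot\nu\geq a$ on the support of $\pi$ by (F4). Integrating, we get $w\cdot\bar e\geq1$. So $w=\bar e$, and $w\cdot\nu=a$ on the support of $\pi$. Since the limit points were arbitrary, $\psi$ is differentiable at $q$, with $\psi'(q)=w$. Since $\pi$ has barycentre $aw$, it charges both unit vectors $\nu$ with $\nu\cdot w=a$. This proves the first assertion.

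\step{III}{The domain.}
Let $(s_1,q)$ and $(s_2,q)$ be the two free pairs, with $s_1<s_2$. Their chords and the arc $\psi([s_1,q])$ form a theta-shaped graph, which has three faces. Two of them are bounded by the Jordan curves of the two pairs. The third one is bounded by the two chords and by $\psi([s_1,s_2])$. The curve arrives at $\psi(q)$ between the two chords, and it leaves in the complementary sector, which belongs to the third face. So $\psi((q,1])$ lies in the third face. At least one of the other two faces is a bounded set, and it is the required domain.
\end{proof}

\proofof{Proposition~\ref{improve}}
Take $\Omega=\Omega(s,q)$ from Lemma~\ref{gate}, so that $\psi((q,1])$ does not meet $\overline\Omega$. We will find a free pair $(p,t)$ such that its chord starts inside $\Omega$, and such that $s\leq p$ or $\psi(0)\in\Omega$. For any such pair, the open chord stays in $\Omega$ by (F3), so that $t\leq q$. Moreover, $\psi([p,t])\subseteq\overline\Omega$. Hence $\Omega(p,t)\subseteq\Omega$, and in particular $\psi(1)\notin\Omega(p,t)$. If also $\psi(0)\notin\Omega(p,t)$, we contradict Lemma~\ref{pocket}. We use Lemma~\ref{gate} at $p$, with time reversed, and we distinguish three cases.

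Assume first that $s<p$. Then $\partial\Omega$ is differentiable at $\psi(p)$, and two free chords leave this point on opposite sides of the tangent. The winding numbers of $\partial\Omega$ on the two sides differ by one, so one of these chords, say that of $(p,t)$, starts inside $\Omega$. The arc $\psi([0,p))$ contains the point $\psi(s)\notin\Omega$, so it lies outside $\Omega(p,t)$. This gives the contradiction.

In the other two cases $s\geq p$, so $\psi(0)\in\Omega$ by Lemma~\ref{pocket}. Thus $s>0$ and $\psi([0,s))\subseteq\Omega$. Take a free pair $(p,t)$ with $\psi(0)\notin\Omega(p,t)$. If $s>p$, then $\psi(p)\in\Omega$, and we are done.

Finally, let $s=p$. Then $p>0$, so $\psi$ is differentiable at $p$. We have $t\neq q$, because $\psi(0)\in\Omega(p,q)$. By (F4), the directions $\nu(p,q)$ and $\nu(p,t)$ of these two free pairs are symmetric with respect to $\psi'(p)$, and they form acute angles with it. The boundary of $\Omega$ leaves $\psi(p)$ in the directions $\psi'(p)$ and $\nu(p,q)$. The vectors $\nu(p,t)$ and $-\psi'(p)$ both point into the larger of the two resulting sectors, which belongs to $\Omega$ because $\psi([0,p))\subseteq\Omega$. So the chord of $(p,t)$ starts inside $\Omega$, and we have reached the contradiction in this case too.
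\end{proof}

\section{Proof of Theorem~\ref{main}\label{sect5}}

It remains to use the room gained in the Lipschitz constant. We need the following result of Pratelli and Radici~\cite[Corollary~4.1]{PR}, which we state for $(a,b)$-curves; the two versions differ by a dilation of the target.

\begin{theorem}\label{PRcor}
Let $\psi$ be a planar $(a,b)$-curve which is linear on $[0,d]$ and on $[1-d,1]$ for some small $d$. Let $0<d'<d$ and $0<\eps<a$. Then there is a piecewise linear $(a-\eps,b+\eps)$-curve within uniform distance $\eps$ of $\psi$, which coincides with $\psi$ on $[0,d']$ and on $[1-d',1]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We normalize the upper constant to be $1$. If the endpoints have distance $D=1$, the curve is linear. Otherwise, by Proposition~\ref{improve}, we may start from an $(a,b)$-curve $\psi$ with $a<b<1$. Each step below changes the curve by an arbitrarily small amount, and keeps the endpoints and the constant $a$. It may slightly increase $b$, which stays below $1$. We do not rename $\psi$ and $b$.

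\step{I}{A change of time, and the case $D>a$.}
Given a compact set $I$ disjoint from $\Sigma$, take $G$ from Lemma~\ref{gap} and a small $\delta>0$, and set
\begin{equation}\label{retime}
\theta_1(t)=(1-\delta)\,t+\delta\,G(\psi(t))/a\,.
\end{equation}
Then $\theta_1$ fixes $0$, $1$ and the points of $\Sigma$, and $\theta_1'=1+O(\delta)$. Moreover, $a\Delta\theta_1\leq|\Delta\psi|$ for all pairs, and
\begin{equation}\label{margin}
a\Delta\theta_1\leq(1-\delta c)|\Delta\psi|\qquad\hbox{for the pairs with an end in $I$}\,.
\end{equation}
If $D>a$, we can take $I=[0,1]$. Then $\psi\circ\theta_1^{-1}$ is an $(a',b')$-curve with $a<a'\leq b'<1$, and Theorem~\ref{main2}\,(i) (or the main theorem of~\cite{PR}) concludes the proof, including the last assertion.

From now on, $D=a$. Applying Proposition~\ref{short} to $\psi/b$, we may assume that $\Sigma$ is a finite union of points and intervals. We call \emph{gaps} the components of its complement. As before, let $h=\xi-at$. The inequalities $u(0,t)\geq0$ and $u(t,1)\geq0$ give $-y^2/(2\xi)\leq h\leq y^2/(2(a-\xi))$ whenever $0<\xi<a$. Hence
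\begin{equation}\label{flat}
|h(t)|\leq C\,(t-c)^2\qquad\hbox{near each $c\in\Sigma\cap(0,1)$}\,.
\end{equation}

\step{II}{Making the image straight near the ends of the gaps.}
Let $c$ be the left end of a gap; right ends are treated symmetrically. If there are arbitrarily short tight pairs $(c,t)$, we replace the arc of one of them by its chord, run at speed $a$. Otherwise, fix a small $\delta>0$ such that $u(c,\cdot)>0$ on $(c,c+\delta]$, and let $t$ minimize $u(c,\cdot)$ on $[c+\rho,c+\delta]$. Then $t\to c$ as $\rho\to0$, so we may assume that $t-c\leq\delta^2$.

Let $Z(z)=\psi(c)+(z-c)w$, for $c\leq z\leq t$, be the linear parametrization of the chord of $(c,t)$, so that $a<|w|\leq b$. Define
\[
U(z)=\min_{p\leq c}\Big(p+\frac{|Z(z)-\psi(p)|}a\Big)\,,\qquad V(z)=\max_{p\geq c+\delta}\Big(p-\frac{|Z(z)-\psi(p)|}a\Big)\,,
\]
and $\theta(z)=\max\{V(z),\min\{z,U(z)\}\}$. Then $V\leq\theta\leq U$, $\theta(c)=c$, $\theta(t)=t$ and $\theta'\leq|w|/a$. We claim that $\theta'\geq1-C\sqrt\delta$ a.e.

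It is enough to consider a point $z$ where $U(z)<z$ or $V(z)>z$, and to bound the derivative of the function attaining the minimum or the maximum. The corresponding $p$ satisfies $j(z)<0$, where $j(z)=|Z(z)-\psi(p)|-a|z-p|$. If $|p-c|\geq\delta$, then $|j''|\leq C/\delta$. Since $j\geq0$ at $c$ and at $t$, its derivative vanishes somewhere, so $|j'|\leq C\delta$, which gives the claim. The only other possibility is $c-\delta<p<c$. In this case $c>0$, and~(\ref{flat}) gives
\[
|w\cdot\hor-a|\leq C\delta\,,\qquad\big(Z(z)-\psi(p)\big)\cdot\hor\geq(a-C\delta)(z-p)\,.
\]
Since $j(z)<0$, the direction $\omega$ of $Z(z)-\psi(p)$ satisfies $|\omega-\hor|\leq C\sqrt\delta$. The derivative in question is $\omega\cdot w/a\geq1-C\sqrt\delta$, and the claim is proved.

We now replace the arc on $[c,t]$ by the curve which passes through $Z(z)$ at time $\theta(z)$. Its speed lies between $a$ and $b/(1-C\sqrt\delta)$. The lower bound between its points and the times $p\leq c$ or $p\geq c+\delta$ follows from $V\leq\theta\leq U$. For $t\leq p\leq c+\delta$, the choice of $t$ gives
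\[
|\psi(p)-Z|\geq|\psi(p)-\psi(c)|-|Z-\psi(c)|\geq a(p-t)+|\psi(t)-Z|\geq a(p-\theta)\,.
\]
The set $\Sigma$ has not changed. After finitely many such operations, the image of the curve is a segment near each end of each gap.

\step{III}{Making the curve piecewise linear near $\Sigma$.}
Consider the $1$-Lipschitz function of $x=(\xi,y)$ given by
\[
\ell(x)=\min\Big\{\max\Big\{\xi,\,\frac ab\,|x|\Big\},\ a-\frac ab\,|x-\psi(1)|\Big\}\,.
\]
It equals $\xi$ on $N$ and near each interior point of $N$. Along each of the segments of Step~II, and close to $N$, it is an affine function of the arc length, with slope in $[a/b,1)$. Indeed, let $e\neq\hor$ be the direction of the segment. At the endpoints of $N$ the slope is $\max\{e\cdot\hor,a/b\}$. At interior points it is $e\cdot\hor$, which is at least $a/b$ by~(\ref{flat}).

Let $Y$ be a relatively open neighbourhood of $\Sigma$ such that this description holds on each component of $Y\setminus\Sigma$. Let $0\leq\chi\leq1$ be a smooth function, compactly supported in $Y$ and equal to $1$ near $\Sigma$. Take $\theta_1$ from~(\ref{retime}), with $I=\overline{\{\chi<1\}}$, and for small $w>0$ set
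\[
\theta_2=\theta_1+\chi\,\big[\ell(\psi)/a-\theta_1\big]_w\,.
\]
On $Y\setminus\Sigma$, the derivative $\theta_2'$ is a convex combination of $\theta_1'$ and $\ell(\psi)'/a$, up to an error which is $O(w)$ on $I$ and vanishes elsewhere. On $\Sigma$ and outside $Y$ we have $\theta_2=\theta_1$. So, for small $w$, we have $|\psi'|\leq b'\theta_2'$ with $b'<1$, and also $a\theta_2'\leq|\psi'|$ by~(\ref{margin}).

Let us check that $a\Delta\theta_2\leq|\Delta\psi|$ for every pair. If $\chi=1$ at both ends, this holds because there $\theta_2$ is the median of $\theta_1-w$, $\ell(\psi)/a$ and $\theta_1+w$, each of which satisfies $a|\Delta\,\cdot\,|\leq|\Delta\psi|$. Otherwise the pair has an end in $I$. If it is shorter than some $\delta_1>0$, independent of $w$, then either its interval misses the support of $\chi$, or its arc lies on one of the segments, where we use $a\theta_2'\leq|\psi'|$. If it is longer, the inequality follows from~(\ref{margin}) for small $w$.

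Thus $\psi\circ\theta_2^{-1}$ is an $(a,b')$-curve. It is piecewise linear near $\Sigma$, because there $\theta_2=\ell(\psi)/a$.

\step{IV}{Conclusion.}
Choose a finite union $I$ of disjoint closed intervals, not meeting $\Sigma$, such that $\psi$ is piecewise linear on a neighbourhood of $\overline{[0,1]\setminus I}$. Apply the change of time~(\ref{retime}) once more, and denote the image of $I$ again by $I$. Since $G$ is piecewise affine, this property is preserved. In addition, there is now $a'>a$ such that $|\Delta\psi|\geq a'\Delta t$ for all pairs with an end in $I$.

Apply Theorem~\ref{PRcor}, suitably rescaled, on each component of $I$. The resulting curve is piecewise linear on $[0,1]$, and it is $1$-Lipschitz for small $\eps$. The lower bound with constant $a$ is clear for the pairs contained in one component of $I$, and for those whose ends have not moved. Every other pair has an end in $I$, and its length is bounded below independently of $\eps$. So the bound holds for these pairs too, as soon as $\eps$ is small enough.
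\end{proof}

\section{Generalization to normed spaces\label{sect6}}

In this last section we prove Theorem~\ref{main2}. For the positive part, we regularize the inverse of the curve by a sup-convolution, in the spirit of~\cite{LL}, and we construct a polygonal path along which the resulting function increases fast enough.

\proofof{Theorem~\ref{main2}\,(i)}
Let $\varphi$ be an $(a,b)$-curve. Fix $a'<a$ and $b'>b$, close to $a$ and $b$, then a small $\rho>0$ and an integer $n>b'/\rho$. Let $t_i=i/n$ and $x_i=\varphi(t_i)$ for $0\leq i\leq n$. On the span of these points, choose a polyhedral norm with $|x|\leq\|x\|\leq(b'/b)|x|$. Define
\begin{gather*}
k(d)=\frac d{b'}+\Big(\frac1{a'}-\frac1{b'}\Big)\max\{d-\rho,0\}\,,\qquad g(x)=\max_i\big(t_i-k(\|x-x_i\|)\big)\,,\\
f(x)=\min_i\Big(t_i+\frac{\|x-x_i\|}a\Big)\,,\qquad R=\Big\{x:\,g(x)\geq f(x)-\frac{2\rho}a\Big\}\,.
\end{gather*}
The functions $f$ and $g$ are piecewise affine, with Lipschitz constants $1/a$ and $1/a'$. Moreover, $f(x_i)=t_i$, $g(x_0)\geq0$ and $g(x_n)=1$, so $x_0\in R$.

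Let $x\in R$, let $i$ attain the maximum in $g(x)$, and set $d=\|x-x_i\|$. Then
\[
(d-\rho)/a'\leq k(d)\leq(d+2\rho)/a\,.
\]
So $d\leq C\rho$ and $|g(x)-t_i|\leq C\rho$, with $C$ independent of $\rho$. In particular $R$ is bounded, $g(x_0)\leq C\rho$, and
\begin{equation}\label{close}
|x-\varphi(g(x))|\leq C\rho\qquad\hbox{whenever $x\in R$ and $g(x)\geq0$}\,.
\end{equation}

Write $x\prec y$ if $g(y)-g(x)\geq\|y-x\|/b'$; this relation is transitive. We claim that for each $x\in R\setminus\{x_n\}$ there are points $y\in R\setminus\{x\}$, arbitrarily close to $x$, with $x\prec y$. We can assume that $d>0$: if $x=x_i$, then $i+1$ attains the maximum too, since $\|x_{i+1}-x_i\|\leq b'/n\leq\rho$. All points $y$ of the segment $xx_i$ satisfy $x\prec y$. If $d\leq\rho$, this segment lies in $R$, because on it $g\geq t_i-\rho/a$ and $f\leq t_i+\rho/a$. If $d>\rho$, its initial part lies in $R$, because $g$ grows there at rate $1/a'>1/a$. The claim follows.

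Write $R$ as a finite union of closed convex polytopes, on each of which $g$ is affine. Let $y_0=x_0$. Given $y_j\neq x_n$, let $y_{j+1}$ maximize $g$ among the points $y\succ y_j$ lying in a polytope which contains $y_j$. By the claim, $g(y_{j+1})>g(y_j)$. By transitivity and maximality, no polytope is used twice. So the process reaches $x_n$ after finitely many steps.

Parametrize the polygon $y_0y_1\cdots x_n$ by the value of $g$. We get a piecewise linear curve on $[g(x_0),1]$ with constants $(a',b')$ for the norm $\|\cdot\|$, hence with constants $(a'b/b',b')$ for the original norm. After an affine change of time, which alters the constants by $O(\rho)$, the conclusion follows from~(\ref{close}).
\end{proof}

For the negative part, we design the norm so that a curve with a circular portion carries a stress.

\proofof{Theorem~\ref{main2}\,(ii)}
We construct an $(a,1)$-curve on $[0,5]$ which cannot be approximated by piecewise linear $(a,1)$-curves. Rescaling it gives the statement, with $L=a^{-1/2}$. Let $\eps=1/100$, $a=1-\eps$ and $m=1/10$.

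\step{I}{The norm and the curve.}
Use coordinates $(x_1,x_2,x_3,z,y_1,y_2,y_3)$ on $\R^8$, with $z\in\R^2$. For $\vartheta\in[0,1]$, let $n_\vartheta=(\cos\vartheta,\sin\vartheta)$ and $M_\vartheta=m+a(1-\vartheta)$. Consider the linear functionals
\[
A_\vartheta=x_1+n_\vartheta\cdot z\,,\qquad B=x_2\,,\qquad W_\vartheta=x_3-\vartheta x_1+n_\vartheta^\perp\cdot z\,,
\]
and notice that $\partial_\vartheta W_\vartheta=-A_\vartheta$. The norm is the maximum of the absolute values of
\begin{equation}\label{list}
A_\vartheta\,,\qquad B\,,\qquad W_\vartheta/M_\vartheta\,,\qquad(W_0-B)/m\,,\qquad y_1,\ y_2,\ y_3\,.
\end{equation}
Define three step functions on $[0,5]$ by the table
\[
\begin{array}{c|ccccc}
&(0,1)&(1,2)&(2,3)&(3,4)&(4,5)\\ \hline
\alpha&-1/2&0&1/2&0&-5\\
\beta&-5&0&1/2&0&-1/2\\
\gamma&5&0&0&0&5
\end{array}
\]
and let $\Theta(t)$ be the truncation of $5t-17$ to $[0,1]$. Fix a small $\kappa>0$. Let $z(t)$ be continuous and linear on $[0,1]$, with $z(0)=0$, $z(3.4)=\kappa n_0$, and $z'=5\kappa\, n_\Theta^\perp$ on $[1,5]$. Thus $z=\kappa n_\Theta$ on $[3.4,3.6]$, and $n_\Theta\cdot z=\kappa$ on $[1,5]$. The other components of the curve $\varphi$ vanish at $0$ and satisfy
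\[
x_1'=a+\eps\alpha-\kappa\mathbf 1_{(0,1)}\,,\quad x_2'=a+\eps\beta\,,\quad x_3'=M_0-\eps\gamma-n_\Theta^\perp\cdot z'\,,\quad y_j'=1-38\eps\mathbf 1_{J_j}\,,
\]
where $J_1=[3,3.1]$, $J_2=[1.9,2]$ and $J_3=[0,0.1]\cup[4.9,5]$. We have
\begin{align*}
W_\vartheta(\varphi')&=M_\vartheta-\eps(\gamma+\vartheta\alpha)+(n_\vartheta^\perp-n_\Theta^\perp)\cdot z'+\vartheta\kappa\mathbf 1_{(0,1)}\,,\\
(W_0-B)(\varphi')&=m-\eps(\gamma+\beta)+(n_0^\perp-n_\Theta^\perp)\cdot z'\,.
\end{align*}
The terms containing $z'$ are nonpositive on $(1,5)$. It follows that, for small $\kappa$, all the functionals~(\ref{list}) take values in $(0,1]$ on $\varphi'$. So $\varphi$ is $1$-Lipschitz. Moreover,
\begin{equation}\label{equal}
\begin{gathered}
(W_0-B)(\varphi')=m\ \hbox{ on $(0,2)$}\,,\qquad W_\Theta(\varphi')=M_\Theta\ \hbox{ on $(1,5)$}\,,\\
A_{\Theta(t)}(\varphi(t))=at\ \hbox{ on $[3,4]$}\,,\qquad B\big(\varphi(5)-\varphi(1.5)\big)=3.5\,a\,.
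\end{gathered}
\end{equation}

The lower bound for a pair $(s,t)$ is given by $y_1$ if $t\leq3$ or $t-s\geq3.8$, by $y_2$ if $s\geq2$, and by $y_3$ if $0.1\leq s<t\leq4.9$. Two cases are left. If $s<0.1$ and $3<t<3.9$, it is given by $A_{\Theta(t)}$, since $A_\vartheta(\varphi(s))\leq as$. If $1.1<s<2$ and $t>4.9$, it is given by $B$. So $\varphi$ is an $(a,1)$-curve.

\step{II}{The active functionals.}
Let $t\in[3.3,3.7]$. Up to $O(\kappa)$, the values of the functionals~(\ref{list}) on $\varphi(t)$ are, in order,
\[
at\,,\qquad at-4.5\eps\,,\qquad t-5\eps/M_\vartheta\,,\qquad t-5\eps\,,\qquad t-3.8\eps\,.
\]
On $\varphi(5)-\varphi(1.5)$ they are
\[
3.5\,a-4.5\eps\,,\qquad3.5\,a\,,\qquad3.5-(5-4.5\vartheta)\eps/M_\vartheta\,,\qquad3.5-50\eps\,,\qquad3.5-3.8\eps\,.
\]
Both $5/M_\vartheta$ and $(5-4.5\vartheta)/M_\vartheta$ exceed $4$. Hence, for small $\kappa$, the norm equals $\max_\vartheta A_\vartheta$ near $\varphi([3.3,3.7])$, and it equals $B$ near $\varphi(5)-\varphi(1.5)$. We fix such a $\kappa$.

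\step{III}{Conclusion.}
Let $\psi$ be an $(a,1)$-curve with the same endpoints as $\varphi$, and sufficiently close to it. On $[3.3,3.7]$, the polar angle of the $z$-component of $\psi$ is continuous, and it goes from a negative value to a value larger than $1$. For $\vartheta\in[0,1]$, let $t_\vartheta$ be the first time in this interval at which it equals $\vartheta$. By Step~II,
\begin{equation}\label{struts}
A_\vartheta(\psi(t_\vartheta))\geq at_\vartheta\,,\qquad B\big(\psi(5)-\psi(1.5)\big)\geq3.5\,a\,.
\end{equation}
Let $\Lambda(t)=|\{\vartheta:t_\vartheta<t\}|$. On $[3.3,3.7]$ this is the running maximum of the angle, truncated to $[0,1]$, so $\Lambda$ is continuous. We have $W_{\Lambda(t)}=W_1+\int_{\{t_\vartheta>t\}}A_\vartheta\,d\vartheta$, and Fubini's theorem gives
\begin{multline*}
\int_0^{1.5}\big((W_0-B)(\psi')-m\big)+\int_{1.5}^5\big(W_\Lambda(\psi')-M_\Lambda\big)\\
=C_0+\int_0^1\big(A_\vartheta(\psi(t_\vartheta))-at_\vartheta\big)\,d\vartheta+\Big(B\big(\psi(5)-\psi(1.5)\big)-3.5\,a\Big)\,,
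\end{multline*}
where $C_0=(W_1-B)(\psi(5))+5(a-m)$ depends only on the endpoints. Taking $\psi=\varphi$, for which $\Lambda=\Theta$, we see from~(\ref{equal}) that $C_0=0$. So the right side is nonnegative by~(\ref{struts}), while both integrands on the left are nonpositive since $\psi$ is $1$-Lipschitz. Therefore $W_\Lambda(\psi')=M_\Lambda$ a.e.\ in $(1.5,5)$.

If $\psi$ were piecewise linear, there would be an interval on which $\psi'$ equals a constant $w$ and $\Lambda$ is not constant. Then $W_\vartheta(w)=M_\vartheta$ for all $\vartheta$ in an interval. Differentiating twice in $\vartheta$, we find that the $z$-component of $w$ vanishes. But then $\Lambda$ is constant on that interval, a contradiction.
\end{proof}

\end{document}
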